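# ANALYTICITY ON TRANSLATES OF A CURVE BY RUNGE'S THEOREM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** A theorem of J. Globevnik says that the analyticity of a continuous function can be tested on the vertical translates of a real-analytic Jordan curve symmetric about the real axis. We give a short proof of this theorem, and of its more general form for a curve and its mirror image. The proof stays in one complex variable and rests on the maximum principle and Runge's theorem. It gives holomorphy on the union of the translated domains with no regularity assumption on their boundary.

## 1. Introduction

Slide the unit circle along the imaginary axis, and let $f$ be a continuous function on the strip which it sweeps out. Suppose that $f$ extends holomorphically inside the circle in each of its positions. The strip problem asks whether this forces $f$ to be holomorphic.

It does. For real-analytic $f$ this is due to M. Agranovsky and J. Globevnik [AG] and to L. Ehrenpreis [E]. For continuous $f$ it is due to A. Tumanov [T1], who later gave a simpler proof covering more general families of circles [T2]. Globevnik [G2] replaced the circle by any real-analytic simple closed curve symmetric about the real axis. Agranovsky [A] treated general real-analytic families of curves when $f$ is real-analytic too. M. Lawrence treated $L^p$ functions for circles, ellipses and certain perturbations of ellipses (see [La]).

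The proofs in [T1, T2, G2, La] lift the extensions of $f$ to a CR function on a hypersurface in $\mathbb C^2$. In [G2] this hypersurface is glued from two pieces by means of a Riemann map. One studies its intersections with complex lines, adapts H. Lewy's extension argument [L] to the nonsmooth hypersurface, and finally applies Liouville's theorem.

Here we prove the theorems of [G2] without these constructions. We multiply the extensions by a polynomial and integrate with respect to the translation parameter. The maximum principle gives an inequality for the integrals, and Runge's theorem lets us put a Poisson kernel in place of the polynomial. This shows that the extensions agree.

Three ingredients come from earlier work. The symmetry is used, as in [T1] and [G2], to pair boundary points lying on the same vertical line. Integration over the group of motions is familiar from the use of Fourier coefficients for rotation invariant families [G1]. The last step, in which holomorphy is spread by sliding the curve, is indicated in [T2] and [G2]; we carry it out in full.

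## 2. The main results

The first theorem is Theorem 2.1 of [G2].

**Theorem 2.1** *Let $\Omega\subset\mathbb C$ be a domain bounded by a real-analytic simple closed curve and symmetric about the real axis. Let $r>0$ be such that $\overline\Omega-ir$ and $\overline\Omega+ir$ are disjoint, and put $K=\bigcup_{|t|\le r}(\partial\Omega+it)$. If $f$ is continuous on $K$ and extends holomorphically from $\partial\Omega+it$ for every $t\in[-r,r]$, then $f$ is holomorphic on $\operatorname{Int}K$.*

Here a function *extends holomorphically* from the boundary of a bounded domain if it agrees on that boundary with a function continuous on the closure and holomorphic on the domain.

Now let $D$ be any bounded domain and let $D^*=\{\bar\zeta:\zeta\in D\}$. Write $D_t=D+it$ and $D^*_s=D^*+is$. Let $[\alpha,\beta]$ be the projection of $\overline D$ to the real axis, let $\lambda:[\alpha,\beta]\to\mathbb R$ be continuous, and let $\ell=\{x+i\lambda(x):\alpha\le x\le\beta\}$.

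**Theorem 2.2** *Suppose that $\overline{D_a}$ and $\overline{D^*_c}$ lie strictly below $\ell$, and that $\overline{D_b}$ and $\overline{D^*_d}$ lie strictly above $\ell$. Put*
$$
Q_1=\bigcup_{a\le t\le b}\partial D_t,\qquad Q_2=\bigcup_{c\le s\le d}\partial D^*_s .
$$
*Let $f$ be a continuous function on $Q_1\cup Q_2$ which extends holomorphically from each $\partial D_t$, $a\le t\le b$, and from each $\partial D^*_s$, $c\le s\le d$. Then*

(i) *$f$ is holomorphic on $U_1=\bigcup_{a\le t\le b}D_t$ and on $U_2=\bigcup_{c\le s\le d}D^*_s$;*

(ii) *if $\partial D$ is a real-analytic simple closed curve, $f$ is holomorphic on $\operatorname{Int}Q_1\cup\operatorname{Int}Q_2$.*

Part (ii) is Theorem 2.2 of [G2]. Part (i) makes sense because $U_j\subset Q_j$. Indeed, if $z\in U_1$ then the segment $z-i[a,b]$ meets $D$. It is not contained in $D$, as $D_a\cap D_b=\emptyset$, so it meets $\partial D$. The same applies to $U_2$. The hypotheses are symmetric in $D$ and $D^*$, so it will suffice to prove the assertions about $U_1$ and $Q_1$.

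To deduce Theorem 2.1, observe that a point $\zeta\in\overline\Omega$ with $\operatorname{Im}\zeta=r$ would give a common point $\zeta-ir=\bar\zeta+ir$ of $\overline\Omega-ir$ and $\overline\Omega+ir$. Being connected and symmetric, $\overline\Omega$ therefore lies in $\{|\operatorname{Im}\zeta|<r\}$. So (ii) applies with $D=D^*=\Omega$, $\lambda=0$ and $[a,b]=[c,d]=[-r,r]$.

## 3. From the symmetry to a harmonic function

The points $\zeta\in\partial D$ and $\bar\zeta\in\partial D^*$ travel along the same vertical line. Integrating $f$ along their paths, we get the boundary values of a holomorphic and of an antiholomorphic function of $\zeta$. If the two paths coincided, the two functions would be equal, and hence constant. In fact the paths differ near their ends, so we need a quantitative form of this remark.

**Lemma 3.1** *Given $\zeta_1,\zeta_2\in D$, there is a constant $C$ such that*
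$$
|G(\zeta_1)-G(\zeta_2)|\le C\max_{\partial D}|G-H|
$$
*whenever $G,H$ are continuous on $\overline D$ and $G,\overline H$ are holomorphic on $D$.*

**Proof.** Denote the maximum by $m$. The function $G-H$ is harmonic, so $|G-H|\le m$ on $D$. Join $\zeta_1$ to $\zeta_2$ by a polygonal path $\gamma$ in $D$ and fix $\rho$ with $0<\rho<\operatorname{dist}(\gamma,\partial D)$. For $\zeta\in\gamma$ the power series of $G$ and $\overline H$ give
$$
G'(\zeta)=\frac1{2\pi\rho}\int_0^{2\pi}(G-H)(\zeta+\rho e^{i\theta})\,e^{-i\theta}\,d\theta .
$$
Thus $|G'|\le m/\rho$ on $\gamma$, and we may take $C=\operatorname{length}(\gamma)/\rho$. ∎

## 4. The extensions agree near $\ell$

We use Runge's theorem in the following form [R, Chapter 13]: *if $X\subset\mathbb C$ is compact and $\mathbb C\setminus X$ is connected, then every function holomorphic in a neighbourhood of $X$ is a uniform limit of polynomials on $X$.*

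Let $f$ be as in Theorem 2.2, and denote by $f_t$ and $f^*_s$ its extensions to $\overline{D_t}$ and $\overline{D^*_s}$. By the maximum principle and the uniform continuity of $f$, the function $(\zeta,t)\mapsto f_t(\zeta+it)$ is continuous on $\overline D\times[a,b]$. Likewise $(\zeta,s)\mapsto f^*_s(\bar\zeta+is)$ is continuous on $\overline D\times[c,d]$.

Choose $\eta>0$ so small that the band
$$
\Sigma=\{x+iy:\ \alpha\le x\le\beta,\ |y-\lambda(x)|<\eta\}
$$
misses $\overline{D_a}$, $\overline{D_b}$, $\overline{D^*_c}$ and $\overline{D^*_d}$. Take a rectangle $R=[\alpha,\beta]+i[-N,N]$ containing $Q_1\cup Q_2\cup\Sigma$, and let $E$ be the compact set $R\setminus\Sigma$.

**Proposition 4.1** *If $t_1,t_2\in(a,b)$ and $z_0\in\Sigma\cap D_{t_1}\cap D_{t_2}$, then $f_{t_1}(z_0)=f_{t_2}(z_0)$.*

**Proof.** For a polynomial $P$ and $\zeta\in\overline D$ put
$$
G(\zeta)=\int_a^b (f_tP)(\zeta+it)\,dt,\qquad
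H(\zeta)=\int_c^d (f^*_sP)(\bar\zeta+is)\,ds .
$$
Then $G$ and $\overline H$ are continuous on $\overline D$ and holomorphic on $D$. If $\zeta\in\partial D$, then $G(\zeta)$ and $H(\zeta)$ are integrals of the same function $fP$ over two segments of the same vertical line. Both segments begin below $\Sigma$ and end above it. So the contributions of $\Sigma$ cancel in $G(\zeta)-H(\zeta)$, and what is left of the segments lies in $E$. Hence
$$
\max_{\partial D}|G-H|\le 4N\max_{Q_1\cup Q_2}|f|\,\max_E|P| .
$$

Apply Lemma 3.1 to the points $\zeta_j=z_0-it_j$, and substitute $t=t_j+y$ in the integral $G(\zeta_j)$. We get
$$
\left|\int_{a-t_1}^{b-t_1}(f_{t_1+y}P)(z_0+iy)\,dy-\int_{a-t_2}^{b-t_2}(f_{t_2+y}P)(z_0+iy)\,dy\right|\le C'\max_E|P|,
\tag{4.1}
$$
where $C'$ does not depend on $P$.

This inequality involves only the values of $P$ on $X=E\cup L$, where $L=R\cap(z_0+i\mathbb R)$. The complement of $X$ is connected, since from any point of $\Sigma\setminus L$ one can get out of $R$ by moving away from $L$ along a vertical translate of $\ell$. By Runge's theorem, (4.1) holds for every $P$ holomorphic in a neighbourhood of $X$. In particular it holds for
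$$
P_\varepsilon(z)=\frac1\pi\,\frac{\varepsilon}{\varepsilon^2-(z-z_0)^2},\qquad 0<\varepsilon<\operatorname{dist}(z_0,E),
$$
whose poles $z_0\pm\varepsilon$ are not in $X$.

Let $\varepsilon\to0$. Then $P_\varepsilon\to0$ uniformly on $E$, so the right side of (4.1) tends to $0$. On the other hand,
$$
P_\varepsilon(z_0+iy)=\frac1\pi\,\frac{\varepsilon}{\varepsilon^2+y^2}
$$
is the Poisson kernel, and $0$ is an interior point of both intervals of integration. So the left side tends to $|f_{t_1}(z_0)-f_{t_2}(z_0)|$. ∎

## 5. Sliding the domain and the completion of the proof

Call $t\in(a,b)$ *stationary* if for each $z\in D_t$ the function $s\mapsto f_s(z)$ is constant near $t$.

**Lemma 5.1** *Let $J\subset(a,b)$ be an open interval and let $V$ be an open set which meets every $D_t$, $t\in J$. If $f_s=f_t$ on $V\cap D_s\cap D_t$ for all $s,t\in J$, then every $t\in J$ is stationary.*

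**Proof.** Given $z\in D_t$, choose a domain $W$ which contains $z$, meets $V$, and satisfies $\overline W\subset D_t$. For $s$ near $t$ we have $W\subset D_s$. Then $f_s=f_t$ on $W\cap V$, and so on $W$ by the identity theorem. ∎

**Proof of Theorem 2.2 (i).** The set of those $t$ for which $D_t$ meets $\ell$ is
$$
J_0=\{\lambda(\operatorname{Re}\zeta)-\operatorname{Im}\zeta:\ \zeta\in D\},
$$
an open subinterval of $(a,b)$. Its points are stationary by Proposition 4.1 and Lemma 5.1 with $V=\operatorname{Int}\Sigma$. Let $(p,q)$ be the largest open interval of stationary points which contains $J_0$. Then $D_p$ lies strictly below $\ell$ and $D_q$ strictly above $\ell$, so they are disjoint.

Let $p<t<q$ and $z\in D_t$. The point $z$ is outside at least one of $D_p$, $D_q$. As $s$ moves from $t$ to the corresponding end of $[p,q]$, there is a first value $s_0$ with $z\in\partial D_{s_0}$. Until then $f_s(z)$ is locally constant in $s$, so by continuity $f_t(z)=f_{s_0}(z)=f(z)$. Thus $f$ is holomorphic on the connected open set $U=D+i(p,q)$. This set contains $D_p$ and $D_q$, so it remains to show that $p=a$ and $q=b$.

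Suppose that $q<b$. Since $U$ meets both $\overline{D_q}$ and its complement, it contains a boundary point of $\overline{D_q}$. Near this point we find a disc $B=\{|z-w|<\rho\}$ such that $\overline B\subset U$, $B\cap D_q\ne\emptyset$ and $w\notin\overline{D_q}$. The last two conditions persist when $q$ is replaced by any $t$ in a small open interval $J\subset(a,b)$ about $q$.

For $t\in J$ the function $f_t-f$ is holomorphic on $B\cap D_t$, continuous on its closure, and zero on $\overline B\cap\partial D_t$. A standard uniqueness argument now applies. The maximum principle for $(f_t(z)-f(z))(z-w)^{-n}$ gives
$$
|f_t(z)-f(z)|\le\Big(\frac{|z-w|}{\rho}\Big)^{n}\max_{\overline{D_t}}|f_t-f|\qquad(z\in B\cap D_t,\ n\ge1),
$$
so $f_t=f$ on $B\cap D_t$. By Lemma 5.1 with $V=B$, all points of $J$ are stationary. This contradicts the maximality of $(p,q)$. Hence $q=b$, and in the same way $p=a$. ∎

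**Proof of Theorem 2.2 (ii).** Let $\Lambda$ be a vertical line which meets $\partial D$ and is nowhere tangent to it. Then $\overline D\cap\Lambda$ is the closure of $D\cap\Lambda$, so $Q_1\cap\Lambda$ lies in the closure of $U_1\cap\Lambda$. The set $U_1\cap\Lambda$ is an interval, because it is the union of the segments $\zeta+i[a,b]$, $\zeta\in D\cap\Lambda$, all of which pass through the point $\Lambda\cap\ell$. It follows that $\Lambda\cap\operatorname{Int}Q_1\subset U_1$.

A real-analytic simple closed curve has only finitely many vertical tangents. By (i), the continuous function $f$ is therefore holomorphic on $\operatorname{Int}Q_1$ off finitely many vertical lines. By Morera's theorem it is holomorphic on all of $\operatorname{Int}Q_1$. ∎

## 6. Remarks

The regularity of $\partial D$ was used only to pass from $U_j$ to $\operatorname{Int}Q_j$. Thus Theorem 2.1 holds for every bounded domain $\Omega$ symmetric about the real axis, provided that $\operatorname{Int}K$ is replaced by $\Omega+i[-r,r]$. For convex $\Omega$ these two sets coincide. Lawrence [La] asks whether the strip theorem holds for strictly convex curves of class $C^2$. For continuous functions and curves symmetric about an axis perpendicular to the direction of translation, the answer is therefore yes.

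The mirror image $D^*$ was used only to supply the function $H$ in Proposition 4.1. The problem raised in [G2] of removing the symmetry from Theorem 2.1 is not settled here.
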